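# A short proof of Jang's Petrie-type theorem for almost complex torus manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang proved that a $2n$-dimensional almost complex torus manifold with Euler number $n+1$ has the labelled graph of a linear action on $\mathbb{CP}^n$, and hence shares its main invariants. His proof passes through the positivity of the coefficients of the $\chi_y$-genus, the Kosniowski formula, and localization on four-dimensional submanifolds. We determine the graph by a few lines of linear algebra that use none of these, and then derive every part of the theorem. We also prove the positivity theorem in one paragraph.

## 1. Introduction

### The theorem

Let $T=(S^1)^n$ with $n\ge1$; the case $n=0$ is trivial. Write the character lattice $\Lambda=\operatorname{Hom}(T,S^1)=H^2(BT;\mathbb Z)$ additively. An *almost complex torus manifold* is a closed connected almost complex $2n$-manifold $M$ with an effective $T$-action that preserves the almost complex structure and has a fixed point. For $p\in M^T$, let $W_p$ be the multiset of the $n$ weights of $T_pM$.

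Consider directed multigraphs on the vertex set $M^T$ with edges labelled by $\Lambda$, where an edge $p\xrightarrow{a}q$ is identified with $q\xrightarrow{-a}p$. Following [J], such a multigraph *describes* $M$ if

- the labels of the edges leaving each vertex $p$ form the multiset $W_p$, and
- the ends of each edge labelled $a$ lie in one component of $M^{\ker a}$.

Given a basis $a_1,\dots,a_n$ of $\Lambda$, put $a_0=0$, and let $P(a)$ denote $\mathbb{CP}^n$ with the linear action
$$t\cdot[z_0:\dots:z_n]=[t^{a_0}z_0:\dots:t^{a_n}z_n].$$
It is described by the complete graph with edges $p_i\xrightarrow{a_j-a_i}p_j$.

For $R=\mathbb Q$ or $\mathbb Z$, call $M$ *equivariantly formal over $R$* if $H^*_T(M;R)\to H^*(M;R)$ is onto.

**Theorem A** (Jang [J, Theorem 1.10]). *Let $M$ be a $2n$-dimensional almost complex torus manifold with $\chi(M)=n+1$, and let $a_1,\dots,a_n$ be the weights at any one fixed point. Then $M$ and $P(a)$ have the same*

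1. *describing graph,*
2. *weights at the fixed points,*
3. *Chern numbers,*
4. *equivariant unitary cobordism class,*
5. *Hirzebruch $\chi_y$-genus,*
6. *Todd genus,*
7. *signature.*

*If $M$ is equivariantly formal over $R=\mathbb Q$ or $\mathbb Z$, then with coefficients in $R$ they also have the same*

8. *equivariant cohomology: $H_T^*(M;R)=H^*(BT;R)[x]\big/\prod_{j=0}^n(x+a_j)$, with $\deg x=2$,*
9. *Chern classes: $c^T(M)=\prod_{j=0}^n(1+x+a_j)$, and $c(M)=(1+x)^{n+1}$ in $H^*(M;R)=R[x]/(x^{n+1})$.*

Jang states (8) over $\mathbb Q$. We include $\mathbb Z$ so that (9) is covered both rationally and integrally.

### Previous work

Masuda [M] showed with multi-fans that an almost complex torus manifold has positive Todd genus and Euler number at least $n+1$. He also showed that if it has the cohomology groups of $\mathbb{CP}^n$, then it has the same cohomology ring [M, Theorem 4.6].

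The substance of Theorem A is part (1). The only complete proof I know is Jang's, which runs as follows.

- A describing multigraph is built from a lemma of Jang and Tolman on circle actions, and is shown to have no multiple edges.
- The coefficients of $\chi_y(M)$ in powers of $-y$ are shown to be positive. This uses induction over characteristic submanifolds and the Kosniowski formula for non-isolated fixed points. It follows that $\chi_y(M)=\sum_{i=0}^n(-y)^i$.
- A second use of that formula shows that the four-dimensional isotropy submanifolds through a fixed point have exactly three fixed points each.
- Localization on each of these submanifolds gives the labels. The cases $n\le2$ are treated separately.

The acknowledgements of [J] record Masuda's remark that (2) can also be obtained from the theory of multi-fans, by identifying the multi-fan of $M$ with the fan of $\mathbb{CP}^n$. Later work treats related problems in dimension six: Euler number six [JP], and $T^2$-actions with four fixed points [JKMS].

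### What is new

The contribution is the proof of (1) in Section 3. It uses only the elementary description of the invariant 2-spheres, which Jang also uses and which we prove in Section 2. The key observation is this:

> In the basis given by the weights at one fixed point, a weight at the $i$-th neighbouring fixed point can be negative only in its $i$-th coordinate.

This gives both the absence of multiple edges and all the labels. The argument involves no genus, localization formula, induction, multi-fan, or isotropy submanifold of dimension above two, and it is the same for every $n$.

Section 4 deduces (3)–(9) by standard methods. Section 5 gives a short independent proof of Jang's positivity theorem, which Theorem A no longer needs. It also extends (1)–(7) to certain actions of tori of smaller rank. No result of [J] is used.

## 2. The invariant spheres

The following lemma is standard in GKM theory [GKM, GZ]. We use the classical fact that $\chi(X)=\chi(X^T)$ for a torus action on a closed manifold $X$ [Kob].

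**Lemma 1.** *Let $M$ be an almost complex torus manifold and let $p\in M^T$.*

*(a) $W_p$ is a basis of $\Lambda$. Hence $M^T$ is finite, with $\chi(M)$ elements.*

*(b) For $a\in W_p$, the component $S$ of $M^{\ker a}$ through $p$ is a 2-sphere containing exactly one other fixed point $q$, and there are integers $c_b$ such that*
$$W_q=\{-a\}\cup\{\,b+c_b\,a : b\in W_p,\ b\ne a\,\}.$$

*Proof.* (a) Choose an invariant metric. An isometry of a connected manifold is determined by its value and derivative at one point. So the stabilizer of any point acts faithfully on the tangent space there. In particular the $n$ weights at $p$ generate $\Lambda\cong\mathbb Z^n$, and therefore form a basis. None of them is zero, so $p$ is isolated.

(b) The set $S$ is a closed invariant almost complex submanifold, and $T_pS=(T_pM)^{\ker a}$ is the line of weight $a$. So $S$ is a closed connected oriented surface on which the circle $T/\ker a$ acts nontrivially with a fixed point. Such an action is a rotation of the 2-sphere. It has exactly one other fixed point $q$, and $T_qS$ has weight $-a$.

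The group $\ker a$ fixes the connected set $S$ pointwise, so it acts by isomorphic complex representations on all fibres of the normal bundle of $S$. Its character group is $\Lambda/\mathbb Za$. Hence the normal weights at $p$ and at $q$ agree modulo $\mathbb Za$. ∎

Let $\Gamma$ be the multigraph with one edge $p\xrightarrow{a}q$ for each of these spheres. It is $n$-regular, has no loops, and describes $M$.

It is also the only multigraph that describes $M$. Indeed, an edge leaving $p$ with label $a$ must end at a fixed point of $S$ having $-a$ as a weight, and $q$ is the only such point.

## 3. The graph: proof of (1) and (2)

Let $M$ be an almost complex torus manifold. Choose a fixed point $p_0$, with weights $a_1,\dots,a_n$. Let $p_i$ be the other end of the edge that leaves $p_0$ with label $a_i$. By Lemma 1,
$$W_{p_i}=\{-a_i\}\cup\{\,a_k+c_{ik}\,a_i : 1\le k\le n,\ k\ne i\,\}\qquad(1\le i\le n)$$
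for some integers $c_{ik}$. So, in coordinates with respect to the basis $a_1,\dots,a_n$,

$$\text{a weight at } p_i \text{ can be negative only in its } i\text{-th coordinate.}\tag{$*$}$$

**The graph is complete.** The vector $-a_i$ is a weight at $p_i$. By $(*)$ it is not a weight at $p_j$ for $j\neq i$. So $p_1,\dots,p_n$ are distinct. Since $p_0$ was arbitrary, every vertex of $\Gamma$ has $n$ distinct neighbours. Now assume $\chi(M)=n+1$. Then $\Gamma$ has $n+1$ vertices, so it is the complete graph on $p_0,\dots,p_n$.

**The labels are $a_j-a_i$.** Let $i,j\ge1$ be distinct, and let $b$ be the label of the edge $p_i\to p_j$. The edge leaving $p_i$ with label $-a_i$ goes to $p_0$, so $b=a_k+c_{ik}a_i$ for some $k\ne i$. Then $-b$ is a weight at $p_j$ whose $k$-th coordinate is $-1$, and $(*)$ forces $k=j$. Thus
$$b\in a_j+\mathbb Za_i.$$
Exchanging $i$ and $j$ gives
$$-b\in a_i+\mathbb Za_j.$$
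Hence $b=a_j-a_i$.

So $\Gamma$ is the graph of $P(a)$, and $W_{p_i}=\{a_j-a_i: 0\le j\le n,\ j\ne i\}$ for $0\le i\le n$. This proves (1) and (2). ∎

The distinctness of the neighbours did not use the hypothesis on $\chi(M)$. We have therefore also reproved that $\Gamma$ never has multiple edges [J, Proposition 1.4], and that always $\chi(M)\ge n+1$.

## 4. The other invariants

In this section $\chi(M)=n+1$.

### Proof of (3)–(7)

Let $f$ be a symmetric polynomial in $n$ variables with integer coefficients, and let $f(TM)$ be the corresponding polynomial in the equivariant Chern classes. The localization formula [AB, BV] gives the equivariant Chern number
$$\int_M f(TM)=\sum_{p\in M^T}\frac{f(W_p)}{\prod_{w\in W_p}w}\ \in H^*(BT;\mathbb Z).$$
By (2), these numbers are the same for $M$ and $P(a)$.

Taking $f$ homogeneous of degree $n$ gives (3). The $\chi_y$-genus, the Todd genus and the signature are determined by the Chern numbers, which gives (5)–(7).

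For (4) we use the following general theorem of Guillemin, Ginzburg and Karshon [GGK, Appendix H]; see also [LW]. *A closed unitary $T$-manifold with isolated fixed points bounds equivariantly if and only if all its equivariant Chern numbers vanish.* Applying it to $M\sqcup(-P(a))$ gives (4). ∎

### Proof of (8) and (9)

Assume that $M$ is equivariantly formal over $R$. Take all cohomology with coefficients in $R$, and put $A=H^*(BT)=R[a_1,\dots,a_n]$.

**Lemma 2.** *The restriction $H_T^*(M)\to H_T^*(M^T)=A^{n+1}$ is injective.*

For $R=\mathbb Q$ this is standard: $H_T^*(M)$ is a free $A$-module by Leray–Hirsch, and the kernel is torsion by the localization theorem [AB]. The case $R=\mathbb Z$ is proved in the appendix. What follows is the usual computation for projective space; compare [JKMS, §3.1] for $n=3$.

*The class $x$.* Let $C$ be the circle $\{t\in T: t^{a_1}=\dots=t^{a_n}\}$. By (1), it fixes the spheres joining $p_1,\dots,p_n$ to one another, so these points lie in one component $D$ of $M^C$. By (2), $D$ has complex codimension one, with normal weight $-a_i$ at $p_i$. The point $p_0$ is isolated in $M^C$, so it is not in $D$. Hence the equivariant Poincaré dual $x\in H_T^2(M)$ of $D$ satisfies
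$$x|_{p_i}=-a_i\qquad(0\le i\le n).$$

*A basis.* For $0\le k\le n+1$ put $e_k=\prod_{0\le j<k}(x+a_j)$. This class vanishes at $p_0,\dots,p_{k-1}$. For $k\le n$, its value at $p_k$ is $\prod_{j<k}(a_j-a_k)\neq0$. So $e_0,\dots,e_n$ are linearly independent over $A$, and $e_{n+1}=0$ by Lemma 2.

Suppose that $u\in H_T^*(M)$ vanishes at $p_0,\dots,p_{k-1}$, where $0\le k\le n$. For $j<k$, the points $p_j$ and $p_k$ lie on a sphere fixed by the subtorus $K=\ker(a_j-a_k)$. So $u|_{p_k}$ and $u|_{p_j}=0$ have the same image in $H^*(BK)=A/(a_j-a_k)$. The elements $a_j-a_k$, $j<k$, are pairwise non-associate primes of $A$, so their product $e_k|_{p_k}$ divides $u|_{p_k}$. Subtracting an $A$-multiple of $e_k$ therefore makes $u$ vanish at $p_k$ as well.

Starting from any $u$, do this for $k=0,\dots,n$ and apply Lemma 2. It follows that $e_0,\dots,e_n$ is an $A$-basis of $H_T^*(M)$. Together with $e_{n+1}=0$, this is (8).

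*Chern classes.* By (2), the classes $c^T(M)$ and $\prod_{j=0}^n(1+x+a_j)$ agree at every fixed point, so they are equal. The surjection $H_T^*(M)\to H^*(M)$ kills each $a_j$. So $H^*(M)$ is generated by the image of $x$, and $c(M)=(1+x)^{n+1}$. Since $x^n$ generates $H^{2n}(M)\cong R$, no $x^k$ with $k\le n$ is zero or torsion. Hence $H^*(M)=R[x]/(x^{n+1})$, which proves (9).

The same presentations hold for $P(a)$, which satisfies the same hypotheses. This completes the proof of Theorem A. ∎

## 5. Two complements

### Positivity of the $\chi_y$-genus

**Theorem B** (Jang [J, Theorem 1.7]). *Let $M$ be any $2n$-dimensional almost complex torus manifold, and write $\chi_y(M)=\sum_{i=0}^n h_i(-y)^i$. Then $h_i>0$ for every $i$.*

We need only the isolated case of the classical Kosniowski formula [Kos, HT]. It says that, for any circle action on $M$ preserving the almost complex structure and having isolated fixed points, $h_i$ is the number of fixed points with exactly $i$ negative weights.

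*Proof.* Choose a fixed point $p$. Its weights $a_1,\dots,a_n$ are a basis, so the conditions
$$a_1(\xi),\dots,a_i(\xi)<0<a_{i+1}(\xi),\dots,a_n(\xi)$$
define a nonempty open cone in the Lie algebra of $T$. Only finitely many stabilizers occur in $M$, so the cone contains a lattice vector $\xi$ outside the Lie algebras of all stabilizers other than $T$. The circle generated by $\xi$ has fixed set $M^T$, and it has exactly $i$ negative weights at $p$. So $h_i\ge1$. ∎

For $i=0$ this is essentially Masuda's argument for the positivity of the Todd genus [M, Theorem 4.2]. Using the other orthants removes the induction in [J].

### Tori of smaller rank

Section 3 never compares more than four of the $a_i$ at a time. This gives an extension that I have not seen stated.

**Proposition C.** *Let a torus of any rank act on a closed connected almost complex $2n$-manifold $M$, preserving the structure, with $\chi(M)=n+1$. Suppose that at each fixed point any four or fewer of the $n$ weights are linearly independent. Then (1)–(7) hold, where $P(a)$ is defined by the same formula from the weights $a_1,\dots,a_n$ at a fixed point.*

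*Proof.* The weights are nonzero, so there are exactly $n+1$ fixed points. Lemma 1(b) and the construction of $\Gamma$ use only pairwise independence. Keep the notation of Section 3.

If $p_i=p_j$ with $i\ne j$, then $-a_j\in W_{p_i}$, so $a_j+a_k+c_{ik}a_i=0$ for some $k\ne i$. This is a nontrivial relation among at most three weights, which is impossible. So $\Gamma$ is complete, as before.

For distinct $i,j\ge1$, the edge $p_i\to p_j$ gives a relation
$$(a_k+c_{ik}a_i)+(a_l+c_{jl}a_j)=0,\qquad k\ne i,\quad l\ne j,$$
among at most four weights. If $k\ne j$, the coefficient of $a_k$ is $1$ or $2$, which is impossible. So $k=j$, and likewise $l=i$. Then $c_{ij}=-1$, and the label is $a_j-a_i$. The proof of (3)–(7) is unchanged. ∎

For every $n$, the hypothesis is met by an action of a torus of rank four: take $P(a)$ with $a_i=(i,i^2,i^3,i^4)$. Pairwise independence alone is not enough, as the three-dimensional quadric and the other examples in [JKMS] show.

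## Appendix: Lemma 2 over the integers

This appendix is needed only for the integral form of (8) and (9). Call $\lambda\in\Lambda$ *primitive* if it belongs to a basis of $\Lambda$.

*A primitive $\lambda$ is not a zero divisor on $H_T^*(M)$.* The Serre spectral sequence of $M\to ET\times_TM\to BT$ has $E_2=A\otimes H^*(M)$. It degenerates because $H_T^*(M)\to H^*(M)$ is onto. So the associated graded module of $H_T^*(M)$ is a polynomial ring over $H^*(M)$, and $\lambda$ may be taken as one of its variables. Multiplication by $\lambda$ is injective there, and hence on $H_T^*(M)$.

*The stabilizer $H$ of a non-fixed point $z$ lies in the kernel of a primitive character.* The group $H$ acts faithfully and complex linearly on $T_zM\cong\mathbb C^n$, and it acts trivially on the nonzero subspace tangent to the orbit. So its character group $\widehat H$ is generated by $n-1$ elements. By the Smith normal form, the kernel of $\Lambda\to\widehat H$ is spanned by $d_1\mu_1,\dots,d_n\mu_n$, for a basis $\mu_1,\dots,\mu_n$ of $\Lambda$ and nonnegative integers $d_1\mid d_2\mid\dots\mid d_n$. If $d_1\ne1$, then $\widehat H$ would need $n$ generators. So $d_1=1$, and $\mu_1$ is trivial on $H$.

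Now let $u\in H_T^*(M)$ vanish on $M^T$. Then it vanishes on an invariant tubular neighbourhood of $M^T$. Each non-fixed orbit $T/H$ has an invariant tubular neighbourhood with equivariant cohomology $H^*(BH)$, in which some primitive character vanishes. Finitely many of these neighbourhoods, with characters $\lambda_1,\dots,\lambda_r$, cover the rest of $M$. If each of finitely many classes vanishes on the corresponding member of an open cover, their product is zero. So $\lambda_1\cdots\lambda_r\,u=0$, and therefore $u=0$. ∎
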